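# The Weyl law and the inverse problem for resonances of higher-order differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every self-adjoint third-order operator on the line with integrable, compactly supported coefficients has $\frac{3\sqrt3}{2\pi}\gamma r+o(r)$ resonances of modulus at most $r$, where $\gamma>0$ is the diameter of the support. This solves a problem of Korotyaev. We also prove that a generic third-order operator is determined by its resonances up to translation and reflection. In every order $n\ge4$, the corresponding Weyl law holds under endpoint conditions but fails in general. For real operators we prove lower bounds that need no endpoint condition.

## 1. Introduction

Let $P=-i\,d/dx$. Denote by $\mathcal H_n$ the class of operators

$$H=P^n+V,\qquad V=\frac12\sum_{s=0}^{n-2}\Big(P^{\lfloor s/2\rfloor}p_sP^{\lceil s/2\rceil}+P^{\lceil s/2\rceil}p_sP^{\lfloor s/2\rfloor}\Big),\tag{1}$$

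where the $p_s\in L^1(\mathbb R)$ are real-valued, compactly supported, and not all zero. Let $\gamma$ be the length of the convex hull of their supports. Call $H$ *real* if $n$ is even and $p_s=0$ for odd $s$.

For $0<\arg k<\pi/n$, let $D(k)$ be the normalized Wronskian of the Jost solutions of $Hy=k^ny$. This is the perturbation determinant of the pair $H,P^n$ (see [10] and §2). It extends holomorphically to $\mathbb C\setminus\{0\}$. We call its zeros *resonances*, including the finitely many that come from eigenvalues. Let $N(r)$ count those with $|k|\le r$, with multiplicity.

Put
$$m=\lfloor n/2\rfloor,\qquad \kappa=\frac\gamma\pi\sin\frac{\pi m}{n}.$$
The $n$ *critical rays* are given by $k^n>0$ for even $n$, and by $ik^n>0$ for odd $n$. A critical ray has *full density* if every sufficiently narrow sector around it contains $\kappa r+o(r)$ resonances of modulus at most $r$. We say that $H$ satisfies the *Weyl law* if all critical rays have full density and $N(r)\sim n\kappa r$.

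### Previous results

- For $n=2$, the Weyl law is Zworski's theorem [12]; see also Froese [6]. The resonances do not in general determine the potential, and Korotyaev [8] described the additional data needed.
- For $n=3$, Korotyaev [9] proved $N(r)=O(r)$ and asked for a lower bound. Badanin and Korotyaev [2] list the asymptotics of $N(r)$ as an open problem, because the Born approximation does not give the main term.
- For real operators with $n=4$, Badanin and Korotyaev [3] proved a linear upper bound. They obtained the Weyl law, with asymptotics of individual resonances, when $p_2$ is absolutely continuous on the hull of the support and nonzero at both endpoints.

I know of no earlier lower bound or inverse theorem for $n=3$, and no general lower bound for $n\ge5$.

### New results

**Theorem 1.** *Every $H\in\mathcal H_3$ satisfies the Weyl law. Thus*
$$N(r)=\frac{3\sqrt3}{2\pi}\,\gamma r+o(r),$$
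*and asymptotically one third of the resonances lie along each of the rays $\arg k=-\pi/6,\ \pi/2,\ 7\pi/6$.*

Call $k\in\mathbb C$ *transparent* for $H\in\mathcal H_3$ if the solution of $Hy=k^3y$ equal to $e^{ikx}$ to the left of the support is a multiple of $e^{ikx}$ to the right of it.

**Theorem 2.** *Suppose $H\in\mathcal H_3$ has no transparent point. If $\tilde H\in\mathcal H_3$ has the same resonances, with multiplicities, then for some $x_0\in\mathbb R$ and one choice of sign,*
$$(\tilde p_0,\tilde p_1)(x)=(p_0,p_1)(x_0\pm x).$$
*The pairs $(p_0,p_1)$ without transparent points form a dense $G_\delta$ in $L^1([0,\ell];\mathbb R^2)$, and also in the space of smooth pairs supported in $[0,\ell]$.*

**Theorem 3.** *Let $n\ge4$ and let $H\in\mathcal H_n$ be real.*

*(a) If $n=4$, the rays $\arg k=0$ and $\arg k=\pi/2$ have full density. In particular, $\liminf N(r)/r\ge2\gamma/\pi$.*

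*(b) If $H=P^n+p_0$, then $N$ has the maximal order of growth: $\limsup \log N(r)/\log r=1$.*

*(c) If all $p_s\in C_c^\infty(\mathbb R)$, there are infinitely many resonances.*

**Theorem 4.** *Let $n\ge4$.*

*(a) An operator $H\in\mathcal H_n$ satisfies the Weyl law if one of the following holds at each endpoint $x_0$ of the hull of the support, with limits taken from inside:*

- *(i) $p_{n-2}(x)\to c\neq0$;*
- *(ii) $p_s=0$ near $x_0$ for $s>0$, and $p_0(x)\sim c|x-x_0|^{\alpha-1}$ with $c\ne0$, $\alpha>0$.*

*(b) There is $H\in\mathcal H_n$, real if $n$ is even, such that $\lim N(r)/r<n\kappa$. For $n=4$ the limit in this example is $(2+\sqrt2)\gamma/\pi$.*

So the Weyl law holds throughout $\mathcal H_n$ exactly when $n\le3$. I do not know whether every $H\in\mathcal H_n$, $n\ge4$, satisfies a linear lower bound.

The proof of Theorem 1 avoids the Born approximation. The growth of $D$ is governed by certain reflection functions, which cannot all be exponentially small. In order three, an exact quadratic identity shows that if one is exponentially small, then all are.

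Throughout, $n\ge3$ and the hull of the support is $[0,\gamma]$.

## 2. The transfer matrix

Write $V=\sum P^av_{ab}P^b$, so $v_{ab}=v_{ba}$ is real and $a+b\le n-2$. Define quasi-derivatives by
$$Y_0=y,\qquad Y_{r+1}=PY_r+\sum_bv_{n-1-r,b}Y_b.$$
The equation $Hy=k^ny$ means that $Y_0,\dots,Y_{n-1}$ are locally absolutely continuous and $Y_n=k^nY_0$.

Put $\omega=e^{2\pi i/n}$, $\xi_j=\omega^jk$ and $\mu_j=i\xi_j$ for $j\in\mathbb Z_n$. Let $\mu=\operatorname{diag}(\mu_j)$. The substitution $Y_r=\sum_j\xi_j^rw_j$ gives

$$w'=Aw,\qquad A=\mu+B,\qquad B_{jl}=-\frac{i\xi_j}{nk^n}\sum_{a,b}v_{ab}(x)\xi_j^a\xi_l^b.\tag{2}$$

Let $T(x,k)$ be the fundamental matrix with $T(0,k)=\mathbf 1$. Write $T=T(\gamma,k)$ and $M=e^{-\gamma\mu}T$. Then $k^{n-1}T$ is entire, and $\det T=1$ since $\operatorname{tr}A=0$. The solution $\psi_l=\sum_jT_{jl}(x,k)$ is entire in $k$. It equals $e^{\mu_lx}$ for $x\le0$ and $\sum_jM_{jl}e^{\mu_jx}$ for $x\ge\gamma$.

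For $I,K\subset\mathbb Z_n$ of equal size, $T_{IK}$ denotes the minor with rows $I$ and columns $K$. Put $\mu_K=\sum_{j\in K}\mu_j$. For $0<\arg k<\pi/n$, the indices with $\operatorname{Re}\mu_j>0$ form the set $J=\{-m,\dots,-1\}$. Evaluating the Wronskian at $x>\gamma$ gives

$$D=M_{JJ}=e^{-\gamma\mu_J}T_{JJ}.\tag{3}$$

This agrees with the Fredholm determinants of [3, 9]. Indeed, the free resolvent has kernel
$$\sum_j\frac{i\xi_j}{nk^n}e^{\mu_j(x-y)}(1_{x>y}-1_{j\in J}).$$
Its Volterra part contributes the factor $1$ to the determinant. The remaining part, of rank $m$, contributes
$$\det\Big(\delta_{jl}-\frac{i\xi_j}{nk^n}\int e^{-\mu_jx}V\psi_l\Big)_{j,l\in J}=M_{JJ}.$$

### Symmetries

Let $H^\vee$ have coefficients $p_s(\gamma-x)$ and transfer matrix $T^\vee$. From (2) we read off
$$A_{j+1,l+1}(k)=A_{jl}(\omega k),\qquad \mu A^{\mathsf T}\mu^{-1}=A,\qquad \overline{A_{-j,-l}(\bar k)}=-A_{jl}(k).$$
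For real $H$, also $A_{j+m,l+m}=-A_{jl}$. Uniqueness for linear systems gives

$$T_{j+1,l+1}(k)=T_{jl}(\omega k),\tag{S1}$$
$$(T^{-1})_{lj}(k)=\omega^{l-j}\,\overline{T_{-j,-l}(\bar k)},\tag{S2}$$
$$T^\vee_{lj}=\omega^{l-j}T_{jl},\tag{S3}$$
$$\overline{T_{-j,-l}(\bar k)}=T_{j+m,l+m}(k)\quad\text{if $H$ is real}.\tag{S4}$$

### Estimates

For $|k|\ge1$ we have $\int\|B\|\,dx\le C/|k|$. Put $h_d(k)=\max_{|K|=d}\operatorname{Re}\mu_K$. Gronwall's inequality for the system induced on $\Lambda^d\mathbb C^n$ gives

$$|T_{IK}(x,k)-\delta_{IK}e^{x\mu_K}|\le C|k|^{-1}e^{xh_d(k)},\qquad |I|=|K|=d.\tag{4}$$

Let $h_d'$ be the second largest of the numbers $\operatorname{Re}\mu_K$, $|K|=d$, counted with multiplicity. The same argument on $\Lambda^2(\Lambda^d\mathbb C^n)$ shows that

$$\text{every $2\times2$ minor of }\Lambda^dT(x,k)\text{ is }O\big(e^{x(h_d+h_d')}\big).\tag{5}$$

Both estimates hold uniformly for propagators over subintervals of $[0,\gamma]$. If $V=p_0$, the factor $|k|^{-1}$ in (4) improves to $|k|^{1-n}$.

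### Reflection functions

An *arc* is a nonempty proper subset of consecutive elements of $\mathbb Z_n$. For an arc $K$, put
$$S_K=\{k:\operatorname{Re}\mu_j>\operatorname{Re}\mu_l\ \text{ for all } j\in K,\ l\notin K\}.$$
This is a sector of opening $2\pi/n$, bisected by the ray $\mu_K>0$. The sectors with $|K|=m$ are separated by the critical rays.

By (4), $M_{KK}=1+O(1/k)$ in $\overline{S_K}$. In particular $D\to1$ in $S_J$. The *reflection functions*
$$\rho_{KI}=T_{KI}/T_{KK}\qquad(K\text{ an arc},\ |I|=|K|,\ I\ne K)$$
are holomorphic and $O(1/k)$ for large $k\in\overline{S_K}$. By (S3), those of $H^\vee$ satisfy $|\rho^\vee_{KI}|=|T_{IK}/T_{KK}|$.

For such $k$, the span of the rows of $T$ indexed by $K$ has a unique basis of the form $e_j+\sum_{l\notin K}X^K_{jl}e_l$, $j\in K$. In these coordinates,

$$\rho_{KI}=\pm\det\big(X^K_{jl}\big)_{j\in K\setminus I,\ l\in I\setminus K}.\tag{6}$$

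In particular each $X^K_{jl}$ is, up to sign, a reflection function.

## 3. Exponentially small reflection functions

We use the following compactness theorem [7, Theorem 4.1.9]. Let $u_\nu$ be subharmonic on a domain and locally uniformly bounded above. Then either $u_\nu\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Along that subsequence, $\limsup\sup_Eu_\nu\le\sup_Eu$ for every compact $E$.

Let $f$ be holomorphic and bounded for large $k$ in an open sector $S$. Call $f$ *small along* a sequence $t_\nu\to\infty$ if for every compact $E\subset S$ there is $c>0$ such that
$$|f(t_\nu k)|\le e^{-ct_\nu}\qquad(k\in E,\ \nu\text{ large}).$$
By the two-constants theorem, it suffices to check this on one closed disc. Hence smallness on a subsector implies smallness on $S$. The functions small along a given sequence form an ideal. Call $f$ *never small* if it is not small along any sequence.

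**Lemma 5.** *(a) If $f$ is never small, then $t^{-1}\log|f(tk)|\to0$ in $L^1_{\rm loc}(S)$ as $t\to\infty$.*

*(b) If $fg$ is small along a sequence, then $f$ or $g$ is small along a subsequence.*

*(c) If $f$ is small along $(t_\nu)$, then $|f(k)|\le Ce^{-c\operatorname{dist}(k,\partial S)}$ for $k\in S$, $|k|=t_\nu$ and large $\nu$.*

*Proof.* Any subharmonic limit $u$ of $t_\nu^{-1}\log|f(t_\nu k)|$ satisfies $u\le0$. By the maximum principle, either $u\equiv0$ or $u<0$ everywhere. So every sequence has a subsequence along which either $f$ is small or the limit is $0$. This gives (a) and (b).

For (c), apply the two-constants theorem to $f(t_\nu k)$ in $S\cap\{1/2<|k|<2\}$ with a small disc removed. By Hopf's lemma, the harmonic measure of the boundary of that disc is at least $c\operatorname{dist}(k,\partial S)$ on $|k|=1$. ∎

The next lemma is a higher-order relative of the local Borg–Marchenko theorem of Simon [11]; compare Bennewitz's proof [5]. It needs information only along one sequence of scales. The triangular normalization in the proof is standard [4].

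**Lemma 6.** *For $H\in\mathcal H_n$, the reflection functions cannot all be small along the same sequence.*

*Proof.* Suppose they are all small along $(t_\nu)$. Divide the plane into $2n$ closed sectors on which the order of the numbers $\operatorname{Re}\mu_j$ is constant. Fix one, and temporarily relabel so that $\operatorname{Re}\mu_1\ge\dots\ge\operatorname{Re}\mu_n$. The sets $K_a=\{1,\dots,a\}$, $a<n$, are arcs in the original labeling.

Define a unipotent upper triangular matrix $U$ by $U_{ab}=X^{K_a}_{ab}$ for $b>a$. The first $a$ rows of $U$ and of $T$ have the same span, so $TU^{-1}$ is lower triangular.

*Step 1.* We show that, uniformly for $0\le x\le\gamma$,
$$\Phi(x):=T(x,k)U^{-1}e^{-x\mu}=\mathbf 1+O(1/k).$$
The $b$-th column $w$ of $\Phi$ satisfies $w_a(0)=\delta_{ab}$ for $a\ge b$, and $w_a(\gamma)=0$ for $a<b$. Hence
$$w_a(x)=\delta_{ab}+\int_{x_a}^xe^{(\mu_a-\mu_b)(x-y)}(Bw)_a(y)\,dy,$$
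where $x_a=0$ for $a\ge b$ and $x_a=\gamma$ for $a<b$. All the exponentials have modulus at most one, and $\int\|B\|=O(1/k)$. The claim follows.

*Step 2.* We show that on the circles $|k|=t_\nu$,

$$|U_{ab}|\le C|k|^{-1}e^{-c\operatorname{Re}(\mu_a-\mu_b)}\qquad(a<b).\tag{7}$$

Put $g_a=\operatorname{Re}(\mu_a-\mu_{a+1})$. Then $g_a\le2\operatorname{dist}(k,\partial S_{K_a})$. Lemma 5(c), applied to the entries of $kX^{K_a}$, gives
$$\|X^{K_a}\|\le C|k|^{-1}e^{-cg_a}.$$
This proves (7) for $b=a+1$. For $b\ge a+2$ we also have
$$U_{ab}=X^{K_{a+1}}_{ab}+U_{a,a+1}X^{K_{a+1}}_{a+1,b}.$$
Thus $|U_{ab}|\le C|k|^{-1}e^{-c\max(g_a,g_{a+1})}$. Three distinct points of a circle cannot have the same real part, so $g_a+g_{a+1}\ge c'|k|$. This proves (7).

*Step 3.* For all sufficiently small $x\ge0$, Steps 1 and 2 give
$$T(x,k)e^{-x\mu}=\Phi(x)\,e^{x\mu}Ue^{-x\mu}=\mathbf 1+O(1/k)$$
on the whole circles $|k|=t_\nu$. So the entire function $e^{-ikx}\psi_0(x,k)-1$ tends to zero on these circles, and vanishes identically.

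Hence $Ve^{ikx}=0$ near $x=0$, in the sense of distributions, for every $k$. But $e^{-ikx}Ve^{ikx}$ is a polynomial in $k$, and its leading coefficient is the $p_s$ of largest index that is nonzero there. So all $p_s$ vanish near $0$, a contradiction. ∎

## 4. From reflection functions to resonances

Put $h=\gamma(h_m-\operatorname{Re}\mu_J)$. This function is convex, and linear between the critical rays. Across each of these rays its gradient jumps by $\gamma|1-\omega^m|=2\pi\kappa$. Therefore $\frac1{2\pi}\Delta h$ is $\kappa$ times arc length on the critical rays.

By (3) and (4), $|D|\le Ce^h$ for $|k|\ge1$. Jensen's formula gives $N(r)=O(r)$.

Call an arc $K$ of size $m$ *good* if $K=J$, or if both $\rho_{KJ}$ and $\rho^\vee_{KJ}$ are never small.

**Proposition 7.** *If $K$ is good, then $t^{-1}\log|D(tk)|\to h(k)$ in $L^1_{\rm loc}(S_K)$. If $K$ and $K+1$ are good, the ray between their sectors has full density. If all arcs of size $m$ are good, the Weyl law holds.*

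*Proof.* The first claim is clear for $K=J$. For $K\ne J$, (5) gives
$$\frac{T_{JJ}}{T_{KK}}=\frac{T_{JK}}{T_{KK}}\cdot\frac{T_{KJ}}{T_{KK}}+O\big(e^{-\gamma(h_m-h'_m)}\big)\quad\text{in }S_K.$$
Since $h_m>h'_m$ in $S_K$, the error is small along every sequence. By Lemma 5(b), the bounded function $T_{JJ}/T_{KK}$ is never small. Lemma 5(a) now gives the first claim.

Choose an integer $q$ such that $k^qD$ is entire. The subharmonic functions $u_t(k)=t^{-1}\log|(tk)^qD(tk)|$ are locally uniformly bounded above and tend to $0$ on $S_J$. They are therefore precompact in $L^1_{\rm loc}(\mathbb C)$ as $t\to\infty$. Every limit $u$ equals $h$ on the good sectors.

Along a convergent sequence, the rescaled zero-counting measures $\frac1{2\pi}\Delta u_t$ converge weakly to $\frac1{2\pi}\Delta u$. The limit has no atom at $0$, since $N(r)=O(r)$. If $K$ and $K+1$ are good, then $\Delta u=\Delta h$ in the interior of $\overline{S_K\cup S_{K+1}}$. If all arcs are good, then $\Delta u=\Delta h$ everywhere. Evaluating these measures on sectors of the unit disc, and on the disc itself, proves the remaining claims. ∎

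## 5. Orders three and four

### Proof of Theorem 1

For $n=3$, the reflection functions are, up to sign,
$$r_{jl}=\frac{T_{jl}}{T_{jj}}\ \text{ on }S_{\{j\}},\qquad s_{lj}=\frac{(T^{-1})_{lj}}{(T^{-1})_{jj}}\ \text{ on }S_{\mathbb Z_3\setminus\{j\}}\qquad(l\ne j).$$
Define the *type* of such a function as its second index minus its first. This is $\pm1\in\mathbb Z_3$. By (S2), $|s_{lj}(k)|=|r_{-j,-l}(\bar k)|$. Together with (S1), this shows that if one function is small along a sequence, so are all functions of its type.

Suppose those of type $\epsilon$ are small along a sequence. Divide the identity $(TT^{-1})_{0\epsilon}=0$ by $T_{00}(T^{-1})_{\epsilon\epsilon}$. On the nonempty sector $S_{\{0\}}\cap S_{\{0,-\epsilon\}}$ we obtain
$$s_{0\epsilon}+r_{0\epsilon}+r_{0,-\epsilon}\,s_{-\epsilon,\epsilon}=0.$$
The first two terms have type $\epsilon$, so the product is small. Both of its factors have type $-\epsilon$, because $2\epsilon=-\epsilon$ in $\mathbb Z_3$. By Lemma 5(b), the functions of type $-\epsilon$ are also small along a subsequence. This contradicts Lemma 6.

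Thus **for $n=3$, every reflection function is never small**. Apply this to $H$ and $H^\vee$, and use Proposition 7. ∎

### Proof of Theorem 3(a)

Let $n=4$ and let $H$ be real. Recall Jacobi's identity $T_{KI}=\pm(T^{-1})_{I^cK^c}$. Together with (S1), (S2) and (S4), it shows that smallness of $\rho_{KI}$ is preserved when $K$ and $I$ are simultaneously rotated, reflected or complemented.

Suppose some $\rho_{K,K\pm1}$ with $|K|=2$ is small along a sequence. Then all of these functions are. Take $\epsilon=\pm1$, $K=\{0,\epsilon\}$ and $X=X^K$. By (6), $X_{02}$ and $X_{\epsilon,-\epsilon}$ are small.

By (S2) and (S4), $(T^{-1})_{lj}=i^{l-j}T_{j+2,l+2}$. Hence the alternating form $\sum_li^lv_lw_{l+2}$ vanishes on the span of rows $0$ and $\epsilon$ of $T$. This gives
$$X_{\epsilon2}=i\epsilon X_{0,-\epsilon}.$$
Put $r_l=T_{0l}/T_{00}$. Since row $0$ lies in this span, on $S_{\{0\}}\cap S_K$ we have
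$$r_2=X_{02}+r_\epsilon X_{\epsilon2},\qquad r_{-\epsilon}=X_{0,-\epsilon}+r_\epsilon X_{\epsilon,-\epsilon}.$$
It follows that $r_2-i\epsilon r_1r_{-1}$ is small on this subsector, and hence on $S_{\{0\}}$.

This holds for both signs $\epsilon$, so $r_2$ and $r_1r_{-1}$ are small. Along a subsequence one of $r_{\pm1}$ is small, and by reflection both are. The displayed identities now make every entry of $X$ small. By (6) and the symmetries, all reflection functions are small, contrary to Lemma 6.

The same applies to $H^\vee$. So $J-1$, $J$ and $J+1$ are good. Since $S_J$ is the first quadrant, Proposition 7 finishes the proof. ∎

## 6. The inverse problem: proof of Theorem 2

### Uniqueness

Translate both supports to start at $0$. By Theorem 1, $\tilde\gamma=\gamma$. By Hadamard's theorem, $\tilde D/D=ck^qe^{\beta k}$. This ratio tends to $1$ in $S_J$, so $\tilde D=D$.

By (S1) and (S2), the matrices $T$ and $\tilde T$ have the same diagonal, and so do their inverses. Both have determinant one. So all their principal minors agree.

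Put $a=T_{10}$ and $b=T_{01}$. Neither vanishes identically, by §5. Write $\operatorname{Nm}f(k)=f(k)f(\omega k)f(\omega^2k)$. The principal minors of orders one and two determine $ab$, and hence $\operatorname{Nm}a\cdot\operatorname{Nm}b$. Expanding $\det T=1$ then determines
$$T_{10}T_{21}T_{02}+T_{01}T_{12}T_{20}=\operatorname{Nm}a+\operatorname{Nm}b.$$
So $\operatorname{Nm}\tilde a$ equals $\operatorname{Nm}a$ or $\operatorname{Nm}b$. By (S3), after replacing $\tilde H$ by $\tilde H^\vee$ if necessary, we may assume the former. Then the meromorphic function
$$g=\tilde a/a=b/\tilde b$$
satisfies $\operatorname{Nm}g=1$.

Suppose $g$ has a zero or pole away from the origin. Then it has a pole at some $k_0\ne0$ and a zero at one of $\omega^{\pm1}k_0$. So $T_{10}(k_0)=0$, and either $T_{20}(k_0)=0$ or $T_{12}(k_0)=0$.

- In the first case $k_0$ is transparent.
- In the second, row $1$ of $T(k_0)$ is a multiple of $e_1$, and so is row $1$ of its inverse. By (S2), $\omega^{-1}\bar k_0$ is transparent.

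Both cases are excluded. So $g=ck^qe^{\beta k}$, and $\operatorname{Nm}g=1$ forces $q=0$ and $c^3=1$. On $S_{\{0\}}$ we have $g=r_{01}/\tilde r_{01}$, a quotient of never small functions. Lemma 5(a) gives $\beta=0$. Consequently
$$\tilde T=\mu^{\epsilon}T\mu^{-\epsilon}\quad\text{for some }\epsilon\in\{0,1,-1\}.$$

We next exclude $\epsilon=\pm1$. Let $W=(\xi_j^r)_{r,j}$. Then $\mathcal Y(x,k)=WT(x,k)W^{-1}$ propagates $(Y_0,Y_1,Y_2)$ and is entire in $k$. Also $W\mu W^{-1}=i\Lambda$, where $\Lambda Y=(Y_1,Y_2,k^3Y_0)$. Take $x=\gamma$ and let $k\to0$.

- If $\epsilon=1$, then $\tilde{\mathcal Y}\Lambda=\Lambda\mathcal Y$. So $\mathcal Y(\gamma,0)$ preserves $\ker\Lambda=\mathbb Ce_0$, and $0$ is transparent.
- If $\epsilon=-1$, then $\Lambda\tilde{\mathcal Y}=\mathcal Y\Lambda$. So $\mathcal Y(\gamma,0)$ preserves $\operatorname{ran}\Lambda=\{Y_2=0\}$. By Lagrange's identity it preserves the form $Y_0\bar Z_2+Y_1\bar Z_1+Y_2\bar Z_0$. It therefore preserves the orthogonal complement $\mathbb Ce_0$ of this plane, and again $0$ is transparent.

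Thus $\tilde T=T$. The matrices $U$ in the proof of Lemma 6 then coincide. Step 1 of that proof, which did not use smallness, gives
$$\tilde T(x,k)T(x,k)^{-1}=\mathbf 1+O(1/k)$$
in all directions. The first row of $W$ is constant, and $W^{-1}$ is bounded for $|k|\ge1$. So the first row of the entire matrix $\tilde{\mathcal Y}(x,k)\mathcal Y(x,k)^{-1}$ tends to $(1,0,0)$. By Liouville's theorem it equals $(1,0,0)$. Hence the two equations have the same solutions.

Put $u=\tilde p_1-p_1$ and $v=\tilde p_0-p_0$. Every solution satisfies $uPy+P(uy)+2vy=0$. Choosing $y$ locally nonzero shows that $u$ is absolutely continuous. Then $2uPy+(Pu+2v)y=0$ almost everywhere for each member of a basis of solutions. The vectors $(y,Py)$ span $\mathbb C^2$ at each point, so $u=v=0$.

### Genericity

Consider coefficients supported in $[0,\ell]$, with $\mathcal Y(0,k)=\mathbf 1$. Put
$$\pi_kY=(Y_1-kY_0,\ Y_2-k^2Y_0),\qquad F(k)=\pi_k\mathcal Y(\ell,k)(1,k,k^2)^{\mathsf T}.$$
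The transparent points are the zeros of the entire vector function $F$. By §5, $F\not\equiv0$ unless the coefficients vanish. The set of coefficients for which $F$ has no zero in $|k|\le R$ is open. By Baire's theorem it suffices to prove that it is dense.

Start with nonzero coefficients, and replace $p_0$ by $p_0+\tau\phi$, with real $\phi\in C_c^\infty(0,\ell)$. Let $k_0$ be one of the finitely many zeros of $F$ in $|k|\le R$. As $(k,\tau)\to(k_0,0)$,
$$F_\tau(k)=(k-k_0)^q(u+o(1))+\tau(u_\phi+o(1)),$$
with vectors $u\ne0$ and $u_\phi$ in $\mathbb C^2$. Variation of constants gives
$$\det(u,u_\phi)=\int\phi(x)\psi_0(x,k_0)z_2(x)\,dx.$$
Here $z_2$ is the last entry of $z(x)=\zeta\,\mathcal Y(\ell,k_0)\mathcal Y(x,k_0)^{-1}$, and $\zeta=-i\det(u,\pi_{k_0}\cdot)$ is a nonzero row vector.

If $z_2$ vanished on an interval, the adjoint system would force $z_1=z_0=0$ there, which is impossible. Likewise $\psi_0$ vanishes on no interval. So the integral is a nonzero linear functional of $\phi$.

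Choose $\phi$ on which these finitely many functionals are all nonzero. Then $u$ and $u_\phi$ are independent at each $k_0$. For small $\tau\ne0$, the function $F_\tau$ has no zero near any $k_0$. By compactness it has none in $|k|\le R$. ∎

## 7. Real operators of arbitrary even order

Let $H$ be real and $n=2m\ge4$. For an arc $K$ of size $d$, let $\zeta_K$ be the unit vector on the bisector of $S_K$. Put $\delta_d(z)=M_{KK}(z\zeta_K)$, which is independent of $K$ by (S1). Set $\delta_0=\delta_n=1$. With rows and columns ordered along the arcs, put
$$f_d(z)=M_{K,K+1}(z\zeta_Ke^{-i\pi/n}),\qquad f_d^*(z)=M_{K+1,K}(z\zeta_Ke^{-i\pi/n}).$$
The Desnanot–Jacobi identity for the submatrix indexed by $K\cup(K+1)$ reads

$$\delta_d(ze^{i\pi/n})\,\delta_d(ze^{-i\pi/n})=\delta_{d-1}(z)\delta_{d+1}(z)+f_d(z)f_d^*(z).\tag{8}$$

Complex conjugation maps solutions to solutions when $k^n$ is real. For real $z$, it permutes the exponents $\mu_j(z\zeta_K)$ by reversing $K$. At $k=z\zeta_Ke^{-i\pi/n}$ it exchanges $K$ and $K+1$, reversing the order. So on the whole real axis $\delta_d$ is real and $f_d^*=\overline{f_d}$.

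Moreover, (S2), (S4) and Jacobi's identity give $T_{KK}=T_{K^c+m,K^c+m}$. Since $\mu_{K^c+m}=\mu_K$, we get $\delta_{n-d}=\delta_d$.

### Proof of Theorem 3(b)

Since $N(r)=O(r)$, it suffices to rule out $N(r)=O(r^\theta)$ with $0<\theta<1$. Assume this bound. Put $K=J+1$, so $\mu_K-\mu_J=2ik$. The sectors $S_J$ and $S_K$ meet along the positive axis, and $f_m(k)=M_{JK}(k)$.

*Step 1: a reflection function decays exponentially.* In the Hadamard factorization of $D$ with a genus-zero product, the exponential factor is trivial, because $D\to1$ in a sector. So $\log^+|\delta_m(z)|=O(|z|^\theta)$.

On the real axis, (8) gives
$$|\delta_m(ze^{i\pi/n})|^2=\delta_{m-1}(z)^2+|f_m(z)|^2.$$
Hence $\delta_{m-1}$ satisfies the same growth bound on the negative axis. It is bounded for large $z$ in $|\arg z|\le\pi/n$. The two remaining sectors have opening less than $\pi$, so by Phragmén–Lindelöf it has order at most $\theta$. By (8), so does $f_mf_m^*$.

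If $f_m\not\equiv0$, Hadamard's theorem now gives $\beta\in\mathbb C$ with
$$|f_m(k)|\le e^{\operatorname{Re}\beta k+o(|k|)},\qquad |f_m^*(k)|\le e^{-\operatorname{Re}\beta k+o(|k|)}.$$
We have $\rho_{JK}=f_m/D$ and $|\rho^\vee_{JK}|=|e^{2i\gamma k}f_m^*/D|$. After replacing $H$ by $H^\vee$ if necessary,

$$|\rho_{JK}(k)|\le e^{-\gamma\operatorname{Im}k+o(|k|)}\qquad(\arg k=\pi/n).\tag{9}$$

This also holds if $f_m\equiv0$.

*Step 2: truncation.* Here $B=p_0E$, where $E_{jl}=-i\xi_j/(nk^n)$. Since $\sum\xi_j=\sum\xi_j^2=0$, we have $E^2=E\mu E=0$. Put
$$Q(x)=\int_{-\infty}^xp_0,\qquad Z(x,k)=(\mathbf 1-Q(x)E)\,T(x,k).$$
Then $Z'=(\mu+Q[\mu,E])Z$. Fix $0<\varepsilon<\gamma/2$ and write $Z=Z(\varepsilon,k)$. We claim that

$$F(k):=e^{-\varepsilon\mu_K}Z_{JK}=O(|k|^{1-n})\qquad(|\arg k|\le\pi/n,\ |k|\ge1).\tag{10}$$

On $\arg k=-\pi/n$, this follows from (4) with the factor $|k|^{1-n}$.

On $\arg k=\pi/n$, write $T=Z^+Z$, where $Z^+=T\,T(\varepsilon,k)^{-1}(\mathbf 1+Q(\varepsilon)E)$. The Cauchy–Binet formula gives
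$$T_{JK}Z_{JJ}-T_{JJ}Z_{JK}=\sum_{I\ne J}Z^+_{JI}\,(Z_{IK}Z_{JJ}-Z_{IJ}Z_{JK}).$$
On this ray $h_m=\operatorname{Re}\mu_J$ and $h_m'=\operatorname{Re}\mu_K$. By (4) and (5), the right side is $O(|k|^{1-n}|e^{\gamma\mu_J+\varepsilon\mu_K}|)$. Dividing by $T_{JJ}e^{\varepsilon\mu_K}$, we obtain
$$|F|\le C|\rho_{JK}|e^{2\varepsilon\operatorname{Im}k}+C|k|^{1-n}.$$
So (9) gives (10) on this ray. Phragmén–Lindelöf gives it between the rays.

*Step 3: analyticity under dilation.* We use a version of Angenent's parameter trick [1]. For real $u\in L^2(-2,0)$, let $Z_u$ solve
$$Z_u'=(\mu+u[\mu,E])Z_u,\qquad Z_u(-2)=e^{-2\mu}.$$
Put $\mathcal N(u)(k)=k^{n-2}Z_u(0,k)_{JK}$ for $k\ge1$.

For these $k$ we have $\operatorname{Re}\mu_J=\operatorname{Re}\mu_K=h_m$. So the term of degree $q$ in the Volterra series for $\mathcal N(u)$ is bounded by $k^{n-2}(Ck^{2-n}\|u\|)^q/q!$. The constant term is zero, and the linear term is
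$$\mathcal Lu(k)=\pm\frac2n\int_{-2}^0e^{2ikx}u(x)\,dx.$$
Thus $\mathcal N$ is a real-analytic map into $L^2(1,\infty)$, regarded as a real Hilbert space.

The operator $\mathcal L$ is bounded below. Indeed, $|\hat u|$ is even. Also, the projection onto a bounded frequency interval, restricted to $L^2(-2,0)$, is compact and strictly decreases every nonzero norm, so it has norm less than one. By the analytic inverse function theorem, $\mathcal L^*\mathcal N$ has an analytic inverse near $0$.

For $\sigma$ near $\varepsilon$, put $u_\sigma(x)=\sigma^{n-1}Q(\varepsilon+\sigma x)$. If $\varepsilon$ is small enough, these functions lie in the neighborhood of $0$ on which $\mathcal L^*\mathcal N$ is invertible. Scaling the differential equation gives
$$\mathcal N(u_\sigma)(k)=k^{n-2}F(k/\sigma).$$
By (10), the right side is an analytic function of $\sigma$ with values in $L^2(1,\infty)$. Hence $\sigma\mapsto u_\sigma$ is real-analytic near $\varepsilon$.

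The restriction of $u_\sigma$ to $(-2,-1)$ vanishes for $\sigma\ge\varepsilon$. It therefore vanishes for some $\sigma<\varepsilon$. So $Q=0$ on $(0,\varepsilon-\sigma)$, which contradicts $0\in\operatorname{supp}p_0$. ∎

### Proof of Theorem 3(c)

We first show that $f_d(r)$ decays faster than every power as $r\to+\infty$. Suppose the off-diagonal part of the system is $k^{-q}C(x)+O(k^{-q-1})$. Substitute $w=(\mathbf 1+k^{-q-1}G(x))\tilde w$, where $G$ is off-diagonal and $[\mu/k,G]=-C$. This raises $q$ by one. It leaves $T$ unchanged, since $G$ is smooth and supported in $[0,\gamma]$. Repeating this step, and applying Duhamel's formula on $\Lambda^d\mathbb C^n$, proves the decay.

Suppose there are finitely many resonances. Since $D\to1$ in a sector, Hadamard's theorem shows that $\delta_m$ is a polynomial in $1/z$.

Choose $R$ so large that all $g_d=\log\delta_d=O(1/z)$ are defined for $|z|\ge R$, $|\arg z|\le\pi/n$. Enlarging $R$, we may write $g_m=\sum_{j\ge1}c_j(R/z)^j$ with $\sum|c_j|<\infty$. By (8), for $r\ge R$,
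$$g_d(re^{i\pi/n})+g_d(re^{-i\pi/n})-g_{d-1}(r)-g_{d+1}(r)=w_d(r),$$
where
$$w_d=\log\Big(1+\frac{|f_d|^2}{\delta_{d-1}\delta_{d+1}}\Big)\ge0.$$

Take Mellin transforms $\hat g(s)=\int_R^\infty g(r)(r/R)^s\,dr/r$ for $\operatorname{Re}s<1$. Rotating the contours to the real axis gives
$$2\cos(\pi s/n)\,\hat g_d-\hat g_{d-1}-\hat g_{d+1}=\hat w_d+\eta_d\qquad(1\le d\le n-1).$$
The $\eta_d$ are integrals over arcs of $|z|=R$, so they are entire and bounded for real $s$. The $\hat w_d$ are entire by rapid decay.

Let $\mathcal C(s)$ be the tridiagonal matrix of this system. By analytic continuation,
$$\sum_d\big(\mathcal C(s)^{-1}\big)_{md}\,(\hat w_d+\eta_d)(s)=\sum_{j\ge1}\frac{c_j}{j-s}.$$
Now take $s=\frac12+2nq$ with integers $q\to\infty$. The right side is bounded, and $\mathcal C(s)=\mathcal C(1/2)$. All entries of $\mathcal C(1/2)^{-1}$ are positive. This follows from the Neumann series, because the adjacency matrix of the path on $n-1$ vertices has norm $2\cos(\pi/n)<2\cos(\pi/2n)$.

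Thus each $\hat w_d(s)\ge0$ stays bounded along this sequence, which forces $w_d=0$. So $f_d\equiv0$ for every $d$.

It follows by induction that $M$ is diagonal. If $M_{j,j+e}=0$ for all $j$ and $1\le e<d$, then the minor with rows $0,\dots,d-1$ and columns $1,\dots,d$ equals $\pm M_{0d}M_{11}\cdots M_{d-1,d-1}$. It vanishes, and no diagonal entry vanishes identically. So $M_{0d}=0$, and (S1) gives $M_{j,j+d}=0$ for all $j$.

All reflection functions therefore vanish, contrary to Lemma 6. ∎

## 8. The Weyl law in higher orders

### Proof of Theorem 4(a)

By Proposition 7, it suffices to show that $\rho_{KJ}$ is never small for each arc $K\ne J$ of size $m$. The same argument then applies to $H^\vee$. We prove a polynomial lower bound for $|\rho_{KJ}|$ on the bisector of $S_K$.

Define $X(x)$ in the same way as $X^K$, using the matrix $T\,T(x,k)^{-1}$. Then $X(0)=X^K$, $X(\gamma)=0$, and $X(x)=O(1/k)$ by (4). In block form relative to $K$ and $K^c$,
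$$X'=A_{11}X-XA_{22}-A_{12}+XA_{21}X.$$
Therefore
$$X^K_{jl}=\int_0^\gamma e^{-(\mu_j-\mu_l)x}\Big(B_{jl}(x)+O\big(\|B(x)\|/|k|\big)\Big)dx.$$

Put $(s,\alpha)=(n-2,1)$ in case (i), and $s=0$ in case (ii). In case (i), the other coefficients contribute $o(|k|^{-2})$ by dominated convergence. In both cases,
$$X^K_{jl}=-\frac{ic\,\Gamma(\alpha)}{n}\,\frac{\xi_j^{1-n}\sigma_s(\xi_j,\xi_l)}{(\mu_j-\mu_l)^{\alpha}}+o\big(|k|^{s+1-n-\alpha}\big).$$
Here $\sigma_s(\xi,\eta)=(\xi\eta)^{s/2}$ for even $s$, and $\sigma_s(\xi,\eta)=\frac12(\xi+\eta)(\xi\eta)^{(s-1)/2}$ for odd $s$. By (6), it remains to show that every square minor of the leading matrix is nonzero. Let $d$ be its size.

*Even $s$.* Write $\mu_j=|k|e^{i\theta_j}$, with $|\theta_j|<\pi m/n$ for $j\in K$, and $\pi m/n<\theta_l<2\pi-\pi m/n$ for $l\notin K$. Then
$$\mu_j-\mu_l=2|k|\sin\tfrac{\theta_l-\theta_j}2\;e^{i(\theta_j+\theta_l-\pi)/2},$$
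and the displayed argument is the principal one.

Set $t_j=\tan\frac12(\theta_j-\pi+\pi m/n)$ for all indices. Up to nonzero row and column factors, the leading matrix is $\big((t_l-t_j)^{-\alpha}\big)$, with $t_l>t_j$. By Andréief's formula, its minor equals
$$\Gamma(\alpha)^{-d}\int_{0<x_1<\dots<x_d}\det(e^{t_jx_\nu})\det(e^{-t_lx_\nu})\prod_\nu x_\nu^{\alpha-1}\,dx.$$
A nontrivial combination of $d$ distinct real exponentials has at most $d-1$ real zeros. So the integrand never vanishes, and the integral is nonzero.

*Odd $s$.* Then $n$ is odd and $\alpha=1$. Up to row and column factors, the matrix has entries $(\xi_j+\xi_l)/(\xi_j-\xi_l)$. A null vector $(c_l)$ of a square submatrix would give
$$\sum_lc_l\frac{z+\xi_l}{z-\xi_l}=C\,\frac{\prod_j(z-\xi_j)}{\prod_l(z-\xi_l)},\qquad C\ne0.$$
The left side takes opposite values at $0$ and $\infty$. Hence $\prod\xi_j/\prod\xi_l=-1$. But this quotient is an $n$-th root of unity, and $n$ is odd. ∎

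### Proof of Theorem 4(b)

We use a Gelfand–Levitan transformation of rank one. On $x\ge0$ put
$$\varphi=x^{n-1},\qquad\tau=1+\int_0^x\varphi^2,\qquad\chi=\varphi/\tau,\qquad \mathcal B(f)=\sum_{r=0}^{n-1}(-1)^r\varphi^{(r)}f^{(n-1-r)}.$$
Then $\mathcal B(f)'=\varphi f^{(n)}$ and $\mathcal B(\varphi)=0$.

Pairs $(g,G)$ with $G'=\chi g$ correspond bijectively to pairs $(f,F)$ with $F'=\varphi f$, through
$$f=g+\varphi G,\qquad F=\tau G,\qquad g=f-\chi F.$$
Define $Lg=f^{(n)}-\chi\mathcal B(f)$. The undifferentiated $G$ drops out of this expression. So $L$ is a differential operator with real rational coefficients. Leibniz's rule gives
$$L=\partial^n+n(\log\tau)''\partial^{n-2}+\cdots,$$
and shows that the coefficient of $\partial^s$, $s\le n-2$, is $O(x^{n-1+s})$ at $0$.

To check symmetry, use the identity $g_1g_2=f_1f_2-(F_1F_2/\tau)'$. Note that $Lg$ corresponds to the pair $(f^{(n)},\mathcal B(f))$. If $g_1\in C_c^\infty(0,\infty)$ and $\int\chi g_1=0$, we may take $f_1$ and $F_1$ compactly supported. For every smooth $g_2$ we then get
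$$\int(Lg_1)g_2=\int f_1^{(n)}f_2=(-1)^n\int f_1f_2^{(n)}=(-1)^n\int g_1Lg_2.$$
Such functions $g_1$ have arbitrary germs, so $(-i)^nL$ is formally self-adjoint.

It therefore has the form (1), with real rational $p_s=O(x^{n-1+s})$. If $n$ is even, the $p_s$ of odd index vanish, since $L$ has real coefficients. Let $H$ have coefficients $p_s1_{[0,\gamma]}$. Since $(\log\tau)''$ is a nonzero rational function, the support is $[0,\gamma]$. At $x=0$ the quasi-derivatives equal $P^ry$.

On $[0,\gamma]$, the functions
$$g_j=e^{\mu_jx}-\mu_j^{-n}\chi\,\mathcal B(e^{\mu_jx})$$
solve $Hg=k^ng$. Each is $e^{\mu_jx}$ times a rational function of $x$ and $k$. Its Cauchy data at $0$ differ from those of $e^{\mu_jx}$ only in the last entry. Hence
$$T=G_1(k)\,e^{\gamma\mu}\,G_0(k)^{-1},$$
where $G_0,G_1$ are rational, $G_0\to\mathbf 1$ at infinity, and $G_0-\mathbf 1$ has rank one.

Then $G_0^{-1}-\mathbf 1$ also has rank one. So $(G_0^{-1})_{IJ}=0$ whenever $|I\setminus J|\ge2$. By Cauchy–Binet,
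$$D(k)=\sum_{|I|=m,\ |I\setminus J|\le1}c_I(k)\,e^{\gamma(\mu_I-\mu_J)}$$
with rational $c_I$.

Collect equal exponents, and let $\tilde h(k)$ be the largest real part of those that remain. Outside finitely many rays one term dominates, so $t^{-1}\log|D(tk)|\to\tilde h(k)$. As in Proposition 7,
$$\lim_{r\to\infty}\frac{N(r)}r=\frac1{2\pi}\int_0^{2\pi}\tilde h(e^{i\theta})\,d\theta.$$
We have $\tilde h\le h$. Since $n\ge4$, the arc $J+2$ has two elements outside $J$, so the inequality is strict on $S_{J+2}$. The limit is therefore less than $n\kappa$.

For $n=4$, the possible exponents are $\gamma k$ times $0$, $2i$, $-2$ and $i-1$. The first three occur, because $J$ and $J\pm1$ are good by §5. The fourth is the midpoint of $2i$ and $-2$. By Cauchy's perimeter formula, the limit is
$$\frac{\gamma(4+2\sqrt2)}{2\pi}=\frac{(2+\sqrt2)\gamma}{\pi}.\qquad∎$$

## References

1. S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh A 115 (1990), 91–107.
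2. A. Badanin, E. Korotyaev, *Resonances for Euler–Bernoulli operator on the half-line*, arXiv:1704.00499.
3. A. Badanin, E. Korotyaev, *Resonances of 4-th order differential operators*, arXiv:1703.01784.
4. R. Beals, P. Deift, C. Tomei, *Direct and Inverse Scattering on the Line*, AMS, 1988.
5. C. Bennewitz, *A proof of the local Borg–Marchenko theorem*, Comm. Math. Phys. 218 (2001), 131–132.
6. R. Froese, *Asymptotic distribution of resonances in one dimension*, J. Differential Equations 137 (1997), 251–272.
7. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
8. E. Korotyaev, *Inverse resonance scattering on the real line*, Inverse Problems 21 (2005), 325–341.
9. E. Korotyaev, *Resonances of third order differential operators*, arXiv:1605.01842.
10. J. Östensson, D. Yafaev, *A trace formula for differential operators of arbitrary order*, arXiv:1104.5439.
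11. B. Simon, *A new approach to inverse spectral theory, I. Fundamental formalism*, Ann. of Math. 150 (1999), 1029–1057.
12. M. Zworski, *Distribution of poles for scattering on the real line*, J. Funct. Anal. 73 (1987), 277–296.
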